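\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\X}{\mathcal X}
\newcommand{\Or}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bs}{\backslash}
\newcommand{\ov}{\overline}
\newcommand{\Vn}{V_{\mathrm{new}}}
\newcommand{\vt}{\vartheta}

\begin{document}

\title[Theta lifts and periods without induction]{Theta lifts and periods attached to nilpotent orbits: a proof without induction}
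\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a symplectic-orthogonal dual pair, B.~Wang expressed the period of a global theta lift along any nilpotent orbit through periods along the moment map transfer of that orbit, and showed that the two periods vanish together. We give a short proof of these results. Two Fourier expansions on the Heisenberg group and one application of Witt's theorem replace the induction on weights. The non-vanishing statement follows from the injectivity of the Fourier transform on finite measures, with no local theory and no unramified computation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Whittaker, Bessel, Fourier--Jacobi and Shalika periods all belong to one family, indexed by nilpotent orbits. Given a dual pair $(G,G')$ and a cuspidal representation $\pi$ of $G$, one wants to express each such period of the theta lift $\Theta(\pi)$ in terms of $\pi$.

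Over a local field this problem was solved by Gomez and Zhu \cite{GZ,Zh}, and over a number field by Wang \cite[Theorems 3.3 and 4.5--4.7]{Wa}. If an orbit $\gamma'$ of $G'$ lies outside the image of the moment map, then the $\gamma'$-period of $\Theta(\pi)$ is zero. Otherwise $\gamma'$ transfers to an orbit $\gamma$ of $G$. The $\gamma'$-period of $\Theta(\pi)$ is then an explicit integral of $\gamma$-periods of $\pi$, and one period is non-zero exactly when the other is.

Wang's proof follows the local one. It removes the weight spaces of $\gamma'$ one at a time, by an induction with a four-step iteration and a separate base case, in a tower of mixed models. The equivariance of the resulting expression is taken from the main technical result of Gomez and Zhu \cite[Proposition 6.5]{GZ}, itself proved by induction. For non-vanishing, Wang uses that result again, together with a computation at the unramified places. Haan and Kwon \cite[Appendix A]{HK} have since given a self-contained proof of non-vanishing in the Bessel--Whittaker case, also by local test functions and unramified integrals.

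We prove Wang's theorems, for all orbits and with the same formula, without any of these ingredients. There are three points.
\begin{enumerate}
\item We treat all negative weights of $\gamma'$ at once. In the corresponding Fourier expansion of the theta kernel, the surviving terms are indexed by the isometric embeddings of a single degenerate space. By Witt's theorem they form one $G(k)$-orbit.
\item The two $\slt$-triples grade the symplectic space of the dual pair. We expand again along its negative part, and one term survives. In this model the equivariance is a two-line calculation.
\item When the Schwartz function is translated by an isotropic subgroup of the Heisenberg group, the period of the lift is the Fourier transform of a finite measure. The unfolding that proves the period identity also shows that this measure is non-zero.
\end{enumerate}
Besides linear algebra and abelian Fourier analysis, we use only the standard formulas for the Weil representation and the growth estimates that make the periods converge.

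The precise statements are Theorems \ref{thm:vanish}, \ref{thm:main} and \ref{thm:nonvanish}. Section \ref{sec:prelim} fixes notation, Section \ref{sec:key} carries out the two expansions, Section \ref{sec:relate} compares the periods, and Section \ref{sec:ex} contains examples.

The following ideas come from earlier work.
\begin{itemize}
\item For Whittaker coefficients it is classical to prescribe a Gram matrix, discard the linearly dependent tuples and apply Witt's theorem; see \cite{Fu,GRS1} and \cite{HK}. Our first expansion extends this argument to every orbit.
\item The passage between our two expansions is a form of the exchange of roots of \cite{GRS2}, performed in the Heisenberg group.
\item The transfer of orbits, the space $W_0$ with its decomposition, and the map $\Phi$ below are due to Gomez and Zhu \cite{GZ,Zh}. We prove what we need about them.
\item Varying the Schwartz function to localise the outer integral is the usual route to non-vanishing, as in \cite{Wa,HK}. Here it is done at all places at once.
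\end{itemize}

\section{Notation and preliminaries}\label{sec:prelim}

We fix a number field $k$, with adele ring $\A$, and a non-trivial character $\psi$ of $k\bs\A$. Spaces, maps and groups are defined over $k$, and $[H]=H(k)\bs H(\A)$. If $H$ is unipotent, $[H]$ has volume $1$. The other Haar measures are arbitrary (for example, Tamagawa measures), and quotients carry the quotient measures.

\subsection{Dual pairs and the global theta lift}

Let $(V,B)$ and $(V',B')$ be non-degenerate spaces, one orthogonal and the other symplectic, with full isometry groups $G$ and $G'$. Put $W=\Hom(V,V')$. The adjoint of $x\in W$ is defined by $B'(xv,v')=B(v,x^*v')$, and the same rule defines the adjoint of any map between these spaces. Then $x^{**}=-x$ for $x\in W$, while $X^{**}=X$ for an endomorphism $X$. The Lie algebras $\g,\g'$ consist of the skew-adjoint endomorphisms. Their orthogonal complements under the trace form consist of the self-adjoint ones. Set
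\[
\kappa(X,Y)=\tfrac12\Tr(XY),\qquad \langle x,y\rangle=\Tr(xy^*)\quad(x,y\in W).
\]
The second form is symplectic and is preserved by $(g,g')\cdot x=g'xg^{-1}$. The moment maps are $x\mapsto x^*x\in\g$ and $x\mapsto xx^*\in\g'$.

We recall the Weil representation \cite{We,MVW}. For a symplectic space $E$ with a polarisation $E=Y^\vee\oplus Y$, the Schwartz space $\mathscr S(Y(\A))$ carries unitary operators $\rho(x)$, for $x\in E(\A)$, and $\omega(\sigma)$, for $\sigma$ in the metaplectic group. They satisfy
\begin{equation}\label{eq:heis}
\rho(x)\rho(y)=\psi(\tfrac12\langle x,y\rangle)\rho(x+y),\qquad
\omega(\sigma)\rho(x)=\rho(\sigma x)\omega(\sigma).
\end{equation}
The functional $\vt(\phi)=\sum_{y\in Y(k)}\phi(y)$ is invariant under $E(k)$ and $\Sp(E)(k)$. These data do not depend on the polarisation, up to partial Fourier transform, and orthogonal sums correspond to completed tensor products. We write $\theta(\phi)(\sigma)=\vt(\omega(\sigma)\phi)$.

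Subgroups act through the usual lifts, which are compatible with restriction and with orthogonal sums. Thus an orthogonal member of a dual pair acts linearly in the model given by an invariant polarisation. Unipotent and symplectic groups act by their unique lifts, a symplectic group being replaced by its metaplectic cover when necessary. We omit the covers from the notation, and take automorphic forms to be genuine or not so that all integrands descend to the linear groups.

Let $\pi$ be a cuspidal representation of $G(\A)$, realised on smooth cusp forms. Its theta lift $\Theta(\pi)$ is the span of the functions
\[
\theta(\phi,f)(g')=\int_{[G]}\theta(\phi)(g,g')\ov{f(g)}\,dg,
\]
where $f\in\pi$ and $\phi$ lies in the Weil representation $\omega$ attached to $W$.

\subsection{Nilpotent orbits}

Let $\gamma=\{e,h,e_-\}$ be an $\slt$-triple in $\g$, possibly zero. Write $V_j$ and $\g_j$ for the $h$-weight spaces, with the evident meaning for $V_{<0}$, $V_{\le j}$ and so on. The form $B$ pairs $V_j$ perfectly with $V_{-j}$, and $\kappa$ pairs $\g_j$ perfectly with $\g_{-j}$. Also $\ker e\subseteq V_{\ge0}$.

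Let $U$ and $U^+$ be the groups with Lie algebras $\uu=\g_{\le-1}$ and $\uu^+=\g_{\le-2}$. The stabiliser of the flag $(V_{\le j})$ is $MU$, where $M$ is the centraliser of $h$. The formula $\chi_\gamma(\exp X)=\psi(\kappa(e,X))$ defines a character of $[U^+]$.

Primes denote the same objects for $G'$. We fix a triple $\gamma'$ in $\g'$ for the rest of the paper. Let $V^{1\prime}\subseteq V'_0$ be the space of $\gamma'$-invariants, and let $L'\subseteq G'$ be its isometry group.

\subsection{Moment map transfer}

\begin{definition}
A \emph{transfer} of $\gamma'$ is a triple $\gamma$ in $\g$ together with $T\in W$ such that $\ker T$ is non-degenerate and
\[
T^*T=e,\qquad TT^*=e',\qquad TV_j\subseteq V'_{j+1}\quad\text{for all }j.
\]
A linear map $\xi:V'_{<0}\to V$ is \emph{admissible} if it is injective and
\begin{equation}\label{eq:gram}
B(\xi v,\xi w)=B'(e'v,w)\qquad(v,w\in V'_{<0}).
\end{equation}
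\end{definition}

The first notion is that of \cite[Section 3.2]{Zh} and \cite{Wa}; in \cite{Wa} the map $T$ is called $f$.

\begin{lem}\label{lem:transfer}
The following are equivalent:
\textup{(i)} $e'=xx^*$ for some $x\in W(k)$, that is, $\gamma'$ is in the image of the moment map;
\textup{(ii)} there is an admissible map;
\textup{(iii)} $\gamma'$ has a transfer.
\end{lem}

\begin{proof}
Clearly (iii) implies (i). If (i) holds, then $x^*|_{V'_{<0}}$ is admissible, since $e'$ is injective on $V'_{<0}$.

Let $\xi$ be admissible. On $\ov V=V'/\ker e'$, the form $B'(e'v,w)$ is non-degenerate and of the same type as $B$. Let $\ov V_j$ be the image of $V'_{j-1}$. Then $\ov V_j$ is dual to $\ov V_{-j}$, and $\xi$ is an isometric embedding of $\ov V_{\le0}=V'_{<0}$. Extend it to $\ov V$ by sending $\ov V_{>0}$ to an isotropic subspace of $(\xi\ov V_0)^\perp$ dual to $\xi\ov V_{<0}$.

Now $V=\ov V\oplus\ov V^\perp$. Give $\ov V^\perp$ weight $0$, and let $h\in\g$ be the grading operator. Define $T$ by taking $T^*$ to be the composite $V'\to\ov V\subseteq V$. Then $TT^*=e'$, $\ker T=\ov V^\perp$, and $T$ raises weights by $1$. The operator $e=T^*T$ kills $\ov V^\perp$ and is induced by $e'$ on $\ov V$. An $e'$-string with weights $-m,\dots,m$ gives an $e$-string with weights $-m+1,\dots,m-1$. Hence $(e,h)$ extends to a triple in $\mathfrak{gl}(V)$. Replacing its third member by its skew-adjoint part gives a triple in $\g$.
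\end{proof}

When these conditions hold, we fix any transfer $(\gamma,T)$ and put $\Vn=\ker T$. This space is graded, non-degenerate and contained in $\ker e\subseteq V_{\ge0}$, so it lies in $V_0$. Since $\im T^*=\Vn^\perp$ meets $\ker T$ trivially, we have $\ker T^*=\ker e'$. Therefore $T^*$ gives isomorphisms
\begin{equation}\label{eq:Tstar}
V'_{j-1}\xrightarrow{\ \sim\ }V_j\quad(j<0),\qquad
V'_{-1}\xrightarrow{\ \sim\ }V_0\cap\Vn^\perp.
\end{equation}
Let $L\subseteq G$ be the isometry group of $\Vn$. The group $L\times L'$ centralises both triples and fixes $T$. It is a dual pair on $\Hom(\Vn,V^{1\prime})\subseteq W$, whose Weil representation and theta lift we denote by $\omega_{\gamma,\gamma'}$ and $\theta_{\gamma,\gamma'}$.

Finally, we grade $W$ by
\[
W_n=\bigoplus_j\Hom(V_j,V'_{j+n}).
\]
The symplectic form pairs $W_n$ perfectly with $W_{-n}$, and $T\in W_1$.

\subsection{Weil representation and isotropic subspaces}

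Let $I\subseteq W$ be isotropic, and let $I^\vee$ be an isotropic complement of $I^\perp$. The mixed model \cite[Chapter 2]{MVW} realises $\omega$ on Schwartz functions on $I^\vee(\A)$ with values in the Weil representation of $I^\perp/I$. In it, $I^\vee(\A)$ acts by translations. Evaluation at $0$, denoted $r_I$, satisfies
\[
r_I\rho(z)=\rho(z\bmod I)\,r_I\quad(z\in I^\perp(\A)),\qquad r_I\omega(u)=r_I.
\]
Here $u$ is any adelic point of a unipotent group that preserves $I$ and acts trivially on $I^\perp/I$. By \eqref{eq:heis}, $\omega(u)=\rho(-ux)\omega(u)\rho(x)$. So if in addition $x-ux\in I^\perp(\A)$, then
\begin{equation}\label{eq:basic}
r_I\rho(x)\,\omega(u)=\psi(\tfrac12\langle ux,x\rangle)\,\rho(x-ux\bmod I)\,r_I\rho(x).
\end{equation}

The Fourier coefficients of $\vt$ along $I$ are
\begin{equation}\label{eq:coef}
\vt^I_x(\phi)=\int_{[I]}\vt(\rho(a)\phi)\,\psi(-\langle x,a\rangle)\,da=\vt(r_I\rho(x)\phi),
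\end{equation}
for $x\in(W/I^\perp)(k)$. For a subspace $J\subseteq I$, and for $\delta\in\Sp(W)(k)$ preserving $I$, Fourier inversion and a change of variable give
\begin{equation}\label{eq:expand}
\vt^J_x=\sum_{y\in((x+J^\perp)/I^\perp)(k)}\vt^I_y,\qquad
\vt^I_x\circ\omega(\delta)=\vt^I_{\delta^{-1}x}.
\end{equation}
The case $J=0$ is the expansion $\vt=\sum_y\vt^I_y$.

\subsection{Periods}

Give $\g_{-1}$ the symplectic form $\kappa(e,[X,Y])$. Its Schwartz space carries a representation $\omega_\gamma$ of $LU(\A)$, in which $L$ acts by the Weil representation and
\begin{equation}\label{eq:omegagamma}
\omega_\gamma(\exp X)=\psi(\kappa(e,X))\,\rho(X_{-1})\qquad(X\in\uu(\A)).
\end{equation}
Here $X_{-1}$ is the component of weight $-1$. Writing $\theta_\gamma$ for the associated theta series, we put
\[
P_{\gamma,\psi}(f,\varphi,\tau)=\int_{[L]}\int_{[U]}f(ul)\,\ov{\theta_\gamma(\varphi)(ul)\,\tau(l)}\,du\,dl.
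\]
Changing $\psi$ to $\ov\psi$ has the same effect as changing $e$ to $-e$. We write $\omega_{-\gamma}$ and $P_{\gamma,\ov\psi}$ for the results. In the same way, $L'U'$ gives $\omega_{\gamma'}$, $\theta_{\gamma'}$ and $P_{\gamma',\psi}$.

Convergence always comes from the following standard estimates.
\begin{itemize}
\item[(E1)] The sum $\sum_{y\in Y(k)}|(\omega(\sigma)\phi)(y)|$ is at most a power of the height of $\sigma$ times a continuous seminorm of $\phi$, by the Iwasawa decomposition. Taking $Y\supseteq I^\vee$, we get the same bound for $\sum_x|\vt^I_x(\omega(\sigma)\phi)|$.
\item[(E2)] Cusp forms are rapidly decreasing.\footnote{On the split group $\mathrm O_2$ we take this as part of the meaning of ``cusp form'', since otherwise the theta integrals need not converge.} If $G/H$ is quasi-affine, the height of $[G]$ restricted to $[H]$ is polynomially equivalent to that of $[H]$ \cite[Proposition A.1.1(ix)]{BP}. This applies to $H=LU$, whose algebraic characters have finite order. So the right translates $g\cdot f$ of a cusp form decrease rapidly on $[LU]$, locally uniformly in $g$.
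\end{itemize}
We do not assume that $\Theta(\pi)$ is cuspidal.

\section{Key computation}\label{sec:key}

Write $N'=U^{+\prime}$ and $\chi'=\chi_{\gamma'}$. In this section we compute
\begin{equation}\label{eq:key}
\int_{[N']}\theta(\phi)(u)\,\ov{\chi'(u)}\,du.
\end{equation}
Let $I$ be an $N'$-stable isotropic subspace. Define the \emph{contribution} of an $N'(k)$-stable subset $\Or$ of $(W/I^\perp)(k)$ to be
\[
c(\Or,\phi)=\int_{[N']}\sum_{x\in\Or}\vt^I_x(\omega(u)\phi)\,\ov{\chi'(u)}\,du.
\]
By (E1) it is countably additive in $\Or$, and the whole set contributes \eqref{eq:key}.

\subsection{A vanishing criterion}

One lemma will dispose of every unwanted term.

\begin{lem}\label{lem:zero}
Let $x\in W(k)$. Suppose that some $X'\in\uu^{+\prime}(k)$ satisfies
\[
X'(x+I^\perp)\subseteq I\qquad\text{and}\qquad\kappa(X',xx^*-e')\ne0.
\]
Then the $N'(k)$-orbit of $x+I^\perp$ contributes zero.
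\end{lem}

\begin{proof}
Let $N_1\subseteq N'$ be the stabiliser of $x+I^\perp$, and let $N_0$ be the kernel of its action on $(x+I^\perp)/I$. The contribution unfolds to
\[
\int_{N_1(k)\bs N'(\A)}\vt^I_x(\omega(u)\phi)\,\ov{\chi'(u)}\,du.
\]
By \eqref{eq:basic}, left translation by $n\in N_0(\A)$ multiplies the integrand by the character $\eta(n)=\psi(\frac12\langle nx,x\rangle)\ov{\chi'(n)}$. As $N_0$ is normal in $N_1$, we may integrate first over $[N_0]$. So it suffices to show that $\eta\ne1$.

The first hypothesis gives $\exp(tX')\in N_0(\A)$ for $t\in\A$. For $m\ge2$ we have $\langle X'^mx,x\rangle=-\langle X'^{m-1}x,X'x\rangle=0$, because $I$ is isotropic. Hence $\eta(\exp tX')=\psi(t\,\kappa(X',xx^*-e'))$, which is not identically $1$.
\end{proof}

\subsection{First expansion}

Take for $I$ the isotropic subspace
\[
A=\Hom(V,V'_{<0}),
\]
which is stable under $G\times L'U'$. The map $x\mapsto x^*|_{V'_{<0}}$ identifies $W/A^\perp$ with
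\[
\X=\Hom(V'_{<0},V).
\]
The action on $\X$ is $(g,s')\cdot\xi=g\,\xi\,s'^{-1}$. In particular $L'$ acts trivially.

\begin{lem}\label{lem:admissible}
If $\xi\in\X(k)$ is not admissible, its $N'(k)$-orbit contributes zero.
\end{lem}

\begin{proof}
Let $x$ represent $\xi$. For $v\in V'_{<0}$ and $w\in V'$, define $X'\in\g'$ by
\[
X'z=B'(z,w)\,v-B'(v,z)\,w.
\]
If $v\in V'_{\le i}$ and $w\in V'_{\le j}$, then $X'\in\g'_{\le i+j}$. For $Z\in\g'$ we have $\kappa(X',Z)=B'(Zv,w)$, so
\[
\kappa(X',xx^*-e')=B(\xi v,x^*w)-B'(e'v,w).
\]
The inclusion $X'(x+A^\perp)\subseteq A$ holds if $w\in V'_{<0}$. It also holds if $\xi v=0$, for then $v$ is orthogonal to the image of every element of $x+A^\perp$.

If \eqref{eq:gram} fails, take $v,w\in V'_{<0}$ for which it fails. If $\xi$ is not injective, take $0\ne v\in\ker\xi$, and let $v_i$ be its non-zero component of largest weight. Since $e'v_i\ne0$, there is $w\in V'_{-i-2}$ with $B'(e'v,w)\ne0$. In both cases $X'\in\g'_{\le-2}$, and Lemma \ref{lem:zero} applies.
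\end{proof}

If $\gamma'$ is not in the image of the moment map, Lemma \ref{lem:transfer} shows that no map is admissible. Then \eqref{eq:key} is zero for every $\phi$. Since $P_{\gamma',\psi}$ contains an inner integration over $[N']$ against $\ov{\chi'}$, we have proved the first of Wang's theorems.

\begin{thm}\label{thm:vanish}
If $\gamma'$ is not in the image of the moment map, then $P_{\gamma',\psi}(\theta(\phi,f),\phi_{\gamma'},\tau')=0$ for all $\phi\in\omega$, $f\in\pi$, $\phi_{\gamma'}\in\omega_{\gamma'}$ and all cusp forms $\tau'$ on $L'$.
\end{thm}

From now on $\gamma'$ has a transfer $(\gamma,T)$. Let $\xi_0=T^*|_{V'_{<0}}$, and let $D$ be the image of $T+W_{\le0}$ in $\X$:
\[
D=\{\xi\in\X:(\xi-\xi_0)V'_j\subseteq V_{\le j}\text{ for all }j<0\}.
\]

\begin{lem}\label{lem:orbit}
On both $k$-points and $\A$-points, $D$ is the $U'$-orbit of $\xi_0$, and $g\xi_0\in D$ if and only if $g\in LU$. The set of admissible maps is the disjoint union of the sets $\delta^{-1}D(k)$, for $\delta\in LU(k)\bs G(k)$.
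\end{lem}

\begin{proof}
Both $U'$ and $LU$ preserve $T+W_{\le0}$, and hence $D$. By \eqref{eq:Tstar}, each $\xi\in D$ equals $\xi_0(1+\nu)$ for an endomorphism $\nu$ of $V'_{<0}$ that lowers weights. Extend $1+\nu$ by the identity on $V'_0$ and by its contragredient on $V'_{>0}$. The extension lies in $U'$, so $U'$ is transitive on $D$.

Suppose $g\xi_0\in D$. By \eqref{eq:Tstar}, $g-1$ lowers weights on $V_{<0}$ and on $V_0\cap\Vn^\perp$. So $g$ preserves the spaces $V_{\le j}$ with $j<0$, and also their orthogonal complements. Thus $g\in MU$. Its $M$-component is trivial on $V_{<0}$, on $V_{>0}$ by duality, and on $V_0\cap\Vn^\perp$. It therefore lies in $L$.

Witt's theorem, which applies to degenerate subspaces too, shows that the admissible maps form the orbit $G(k)\xi_0$. This set is $U'(k)$-stable, since the right side of \eqref{eq:gram} depends only on the components of $v,w$ in $V'_{-1}$. As the actions of $G$ and $U'$ commute, the last assertion follows from the first two.
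\end{proof}

\subsection{Second expansion}

It remains to find the contribution of $D(k)$. From here on take $I=W_{<0}$ and $I^\vee=W_{>0}$, so that $I^\perp/I=W_0$. Let $\Omega$ be the Weil representation attached to $W_0$. Evaluation at $T$ is a continuous surjection
\[
R=r_I\rho(T):\omega\longrightarrow\Omega,\qquad R\phi=\phi(T).
\]
It commutes with $L\times L'$, which preserves each $W_n$, acts linearly on the variable in $W_{>0}$, and fixes $T$.

For $X\in\uu$ we have $\frac12\Tr(e\exp X)=\kappa(e,X)$. Indeed, $1$ and $X^2$ are self-adjoint, and higher powers of $X$ lower weights by at least $3$. The same holds in $\g'$. So \eqref{eq:basic}, with $x=T$, gives
\begin{equation}\label{eq:equiv}
\begin{aligned}
R\,\omega(\exp X)&=\psi(-\kappa(e,X))\,\rho(TX_{-1})\,R&&(X\in\uu(\A)),\\
R\,\omega(\exp X')&=\psi(\kappa(e',X'))\,\rho(-X'_{-1}T)\,R&&(X'\in\uu'(\A)).
\end{aligned}
\end{equation}

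Now use \eqref{eq:expand} to expand $\vt_T^{A\cap I}$ along $A$ and along $I$. Since $(A\cap I)^\perp=A^\perp+W_{\le0}$ and $A^\perp$ is graded, we obtain
\begin{equation}\label{eq:exchange}
\sum_{\xi\in D(k)}\vt^A_\xi=\vt^{A\cap I}_T=\sum_{y\in(A^\perp\cap W_{>0})(k)}\vt^I_{T+y}.
\end{equation}
The term $y=0$ is an $N'(k)$-orbit by itself. By \eqref{eq:equiv}, it contributes $\vt(R\phi)$.

Let $y\ne0$, put $x=T+y$, and let $y_n$ be the non-zero component of $y$ of largest degree $n\ge1$. Since $y\in A^\perp$, the map $y^*$ kills $V'_{<0}$. Hence
\[
xx^*-e'=yT^*\quad\text{on }V'_{<0}.
\]
The map $y_n$ raises weights and has image in $V'_{\le0}$, so it kills $V_{\ge0}$. It is therefore non-zero on $V_{<0}\subseteq T^*V'_{<0}$. It follows that $xx^*-e'$ has a non-zero component in $\g'_{n+1}$. Choose $X'\in\g'_{-n-1}$ pairing non-trivially with it. Then
\[
X'(x+I^\perp)\subseteq X'W_{\le n}\subseteq I,
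\]
and Lemma \ref{lem:zero} shows that the orbit of $x$ contributes zero.

\subsection{Result of the computation}

We have shown that $c(D(k),\phi)=\vt(R\phi)$. By \eqref{eq:expand}, $c(\delta^{-1}D(k),\phi)=c(D(k),\omega(\delta)\phi)$ for $\delta\in G(k)$. With Lemmas \ref{lem:admissible} and \ref{lem:orbit}, this proves the following.

\begin{prop}\label{prop:key}
For $\delta\in LU(k)\bs G(k)$, the $U'(k)$-orbit $\delta^{-1}D(k)$ contributes $\vt(R\,\omega(\delta)\phi)$. All other $U'(k)$-orbits in $\X(k)$ contribute zero. In particular, if we set
\[
\Phi(g)=R\,\omega(g)\phi=(\omega(g)\phi)(T)\in\Omega,
\]
then
\[
\int_{[N']}\theta(\phi)(g,u)\,\ov{\chi'(u)}\,du=\sum_{\delta\in LU(k)\bs G(k)}\vt(\Phi(\delta g)).
\]
\end{prop}

\begin{rem}
The Lagrangian built recursively in \cite[Section 2.4]{Wa} is $W_{>0}\oplus\mathbb Y$. Here $\mathbb Y\subseteq W_0$ is the sum of $\bigoplus_{j<0}\Hom(V_j,V'_j)$ and a Lagrangian of $\Hom(V_0,V'_0)$. In that model, $\Phi(g)$ is the function $y\mapsto(\omega(g)\phi)(T+y)$ on $\mathbb Y(\A)$. This is the function $\Phi(g)$ of \cite[Definition 4.3]{Wa}.
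\end{rem}

\section{Relating the two periods}\label{sec:relate}

\subsection{The representation $\Omega$}

Up to a sign, the next statement is \cite[Lemma 3.13]{Zh}. We write $-\g_{-1}$ for $\g_{-1}$ with the opposite form.

\begin{lem}\label{lem:split}
The map $(X,X',S)\mapsto TX-X'T+S$ is an $L\times L'$-equivariant symplectic isomorphism
\[
(-\g_{-1})\oplus\g'_{-1}\oplus\Hom(\Vn,V^{1\prime})\xrightarrow{\ \sim\ }W_0.
\]
\end{lem}

\begin{proof}
Equivariance holds because $L\times L'$ fixes $T$. Let $X,Y\in\g_{-1}$ and $X',Y'\in\g'_{-1}$. The maps $XY+YX$, $X'Y'+Y'X'$ and $T^*X'T$ are self-adjoint, so
\begin{align*}
\langle TX,TY\rangle&=-\Tr(eXY)=-\kappa(e,[X,Y]),\\
\langle X'T,Y'T\rangle&=-\Tr(e'Y'X')=\kappa(e',[X',Y']),\\
\langle X'T,TX\rangle&=-\Tr(T^*X'TX)=0.
\end{align*}
Thus the first two summands embed symplectically, and it remains to find their orthogonal complement.

An element $S\in W_0$ lies in this complement exactly when $TS^*$ and $S^*T$ are self-adjoint, that is,
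\[
TS^*=-ST^*,\qquad S^*T=-T^*S.
\]
For $S\in\Hom(\Vn,V^{1\prime})$, all four products are zero. Conversely, the two equations give $eS^*=-T^*ST^*=S^*e'$. As $S^*$ also preserves weights, it is a map of $\slt$-modules. By the first equation, it sends $\ker e'=\ker T^*$ into $\Vn\subseteq V_0$. So it maps $V^{1\prime}$ into $\Vn$ and kills every highest weight vector of positive weight. These vectors generate $(V^{1\prime})^\perp$, and hence $S\in\Hom(\Vn,V^{1\prime})$.
\end{proof}

Comparing \eqref{eq:equiv} with \eqref{eq:omegagamma}, we conclude that
\begin{equation}\label{eq:Omega}
R:\omega\longrightarrow\Omega=\omega_{-\gamma}\mathbin{\widehat\otimes}\omega_{\gamma'}\mathbin{\widehat\otimes}\omega_{\gamma,\gamma'}
\quad\text{is $LU\times L'U'$-equivariant.}
\end{equation}
For $\Psi\in\Omega$ and $\phi_{\gamma'}\in\omega_{\gamma'}$, let $\Psi*\ov{\phi_{\gamma'}}\in\omega_{-\gamma}\mathbin{\widehat\otimes}\omega_{\gamma,\gamma'}$ be the $L^2$-pairing of $\Psi$ with $\phi_{\gamma'}$ in the middle variable.

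For any symplectic space $E=Y^\vee\oplus Y$, Parseval's formula on $[Y^\vee]$, followed by unfolding on $[Y]$, gives
\[
\int_{[E]}\vt(\rho(z)\varphi_1)\,\ov{\vt(\rho(z)\varphi_2)}\,dz=\int_{Y(\A)}\varphi_1(y)\ov{\varphi_2(y)}\,dy.
\]
Apply this to $E=\g'_{-1}$. Since $L'$ acts unitarily on $\omega_{\gamma'}$, we get, for $s\in LU(\A)$ and $l'\in L'(\A)$,
\begin{equation}\label{eq:parseval}
\int_{[U']}\theta(\Psi)(s,u'l')\,\ov{\theta_{\gamma'}(\phi_{\gamma'})(u'l')}\,du'=\theta(\Psi*\ov{\phi_{\gamma'}})(s,l').
\end{equation}

\subsection{The period identity}

Fix $f\in\pi$, a vector $\phi_{\gamma'}\in\omega_{\gamma'}$ and a cusp form $\tau'$ on $L'$. For $\sigma=(g,u'l')$, put
\[
K(\sigma)=\ov{f(g)\,\theta_{\gamma'}(\phi_{\gamma'})(u'l')\,\tau'(l')}.
\]
We unfold the period with a weight inserted, so that the same calculation also gives non-vanishing. For a bounded Borel function $\beta$ on $\X(\A)$, set
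\begin{equation}\label{eq:measure}
m_\phi(\beta)=\int_{[G]\times[L'U']}K(\sigma)\sum_{\xi\in\X(k)}\beta(\sigma^{-1}\xi)\,\vt^A_\xi(\omega(\sigma)\phi)\,d\sigma.
\end{equation}
The integrand is well defined by \eqref{eq:expand}. By (E1), the decay of $f$ and $\tau'$, and the compactness of $[U']$, the sum and integral together converge absolutely. So $m_\phi$ is a finite complex Borel measure on $\X(\A)$, and its total mass is
\begin{equation}\label{eq:mass}
m_\phi(1)=P_{\gamma',\psi}(\theta(\phi,f),\phi_{\gamma'},\tau').
\end{equation}

Suppose that $\beta$ is $U'(\A)$-invariant. Then $\beta(\sigma^{-1}\xi)=\beta(g^{-1}\xi)$ is constant as $\xi$ runs over a $U'(k)$-orbit. The function $K$ transforms by $\ov{\chi'}$ under the normal subgroup $N'$. We may therefore integrate first over $[N']$ and apply Proposition \ref{prop:key} to $\omega(\sigma)\phi$. By \eqref{eq:Omega}, this replaces the sum in \eqref{eq:measure} by
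\[
\sum_{\delta\in LU(k)\bs G(k)}\beta((\delta g)^{-1}\xi_0)\;\theta(\Phi(\delta g))(1,u'l').
\]
We have only grouped and integrated terms, so the convergence is still absolute.

Combine the sum over $\delta$ with the integral over $[G]$, and factor the resulting integral over $LU(k)\bs G(\A)$ through $[LU]$. The function $g\mapsto\beta(g^{-1}\xi_0)$ is left $LU(\A)$-invariant by Lemma \ref{lem:orbit}. Using \eqref{eq:Omega} and \eqref{eq:parseval}, we find
\begin{equation}\label{eq:weighted}
m_\phi(\beta)=\int_{LU(\A)\bs G(\A)}\beta(g^{-1}\xi_0)\,F_\phi(g)\,dg,
\end{equation}
where
\[
F_\phi(g)=\int_{[LU]}\int_{[L']}\ov{f(sg)\,\tau'(l')}\;\theta\big(\Phi(g)*\ov{\phi_{\gamma'}}\big)(s,l')\,dl'\,ds.
\]

By (E1) and (E2), the last integral converges absolutely and $F_\phi$ is continuous. For fixed $g$, it is also a continuous linear function of the vector $\Phi(g)*\ov{\phi_{\gamma'}}$. Its value on a pure tensor $\varphi_1\otimes\varphi_2$ is, by definition, the complex conjugate of $P_{\gamma,\ov\psi}(g\cdot f,\varphi_1,\theta_{\gamma,\gamma'}(\varphi_2,\tau'))$. Taking $\beta=1$ now gives the main theorem, \cite[Theorem 4.5]{Wa}.

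\begin{thm}\label{thm:main}
Let $(\gamma,T)$ be a transfer of $\gamma'$. Let $f\in\pi$, $\phi\in\omega$, $\phi_{\gamma'}\in\omega_{\gamma'}$, and let $\tau'$ be a cusp form on $L'$. For each $g$, write
\[
\Phi(g)*\ov{\phi_{\gamma'}}=\sum_i\varphi_{1,i}(g)\otimes\varphi_{2,i}(g)
\]
as a finite or convergent sum of pure tensors in $\omega_{-\gamma}\mathbin{\widehat\otimes}\omega_{\gamma,\gamma'}$. Then
\begin{multline*}
P_{\gamma',\psi}(\theta(\phi,f),\phi_{\gamma'},\tau')\\
=\int_{LU(\A)\bs G(\A)}\sum_i\ov{P_{\gamma,\ov\psi}\big(g\cdot f,\ \varphi_{1,i}(g),\ \theta_{\gamma,\gamma'}(\varphi_{2,i}(g),\tau')\big)}\,dg.
\end{multline*}
The integrand is $F_\phi(g)$. It is independent of the chosen decomposition, continuous and absolutely integrable.
\end{thm}

\subsection{Non-vanishing and its converse}

The two implications below are Theorems 4.6 and 4.7 of \cite{Wa}.

\begin{thm}\label{thm:nonvanish}
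Let $(\gamma,T)$ be a transfer of $\gamma'$, and let $\tau'$ be a cusp form on $L'$. Then $P_{\gamma',\psi}(\cdot,\cdot,\tau')$ is non-zero on $\Theta(\pi)$ if and only if $P_{\gamma,\ov\psi}(\cdot,\cdot,\theta_{\gamma,\gamma'}(\cdot,\tau'))$ is non-zero on $\pi$.
\end{thm}

\begin{proof}
Theorem \ref{thm:main} gives ``only if''. Conversely, suppose that
\[
P_{\gamma,\ov\psi}(f,\varphi_1,\theta_{\gamma,\gamma'}(\varphi_2,\tau'))\ne0,
\]
and take any $\phi_{\gamma'}\ne0$. Since $R$ is surjective, there is $\phi$ with $\Phi(1)=\varphi_1\otimes\phi_{\gamma'}\otimes\varphi_2$. Then $F_\phi(1)\ne0$, and we rescale $\phi$ so that $F_\phi(1)=1$.

Choose a compact neighbourhood $C$ of $1$ in $G(\A)$ on which $\operatorname{Re}F_\phi>0$. Let $\beta$ be the characteristic function of $C^{-1}D(\A)$, a closed $U'(\A)$-stable set. By Lemma \ref{lem:orbit}, $g\mapsto\beta(g^{-1}\xi_0)$ is the characteristic function of $LU(\A)C$. So \eqref{eq:weighted} gives $\operatorname{Re}m_\phi(\beta)>0$, and $m_\phi\ne0$.

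A non-zero finite Radon measure on a locally compact abelian group has non-zero Fourier transform \cite[Section 1.7]{Ru}. The characters of $\X(\A)=(W/A^\perp)(\A)$ are the functions $\beta_a(\xi)=\psi(\langle\xi,a\rangle)$ with $a\in A(\A)$. Hence $m_\phi(\beta_a)\ne0$ for some $a$. Since $G\times L'U'$ preserves $A$, equations \eqref{eq:heis} and \eqref{eq:coef} give
\[
\vt^A_\xi(\omega(\sigma)\rho(a)\phi)=\vt^A_\xi(\rho(\sigma a)\omega(\sigma)\phi)=\beta_a(\sigma^{-1}\xi)\,\vt^A_\xi(\omega(\sigma)\phi).
\]
By \eqref{eq:measure} and \eqref{eq:mass}, we conclude that
\[
P_{\gamma',\psi}(\theta(\rho(a)\phi,f),\phi_{\gamma'},\tau')=m_{\rho(a)\phi}(1)=m_\phi(\beta_a)\ne0.\qedhere
\]
\end{proof}

\begin{rem}
The proof keeps the given $f$ and works for every non-zero $\phi_{\gamma'}$. The period is continuous in the Schwartz function, so that function may also be taken factorisable and $K$-finite.
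\end{rem}

\section{Examples}\label{sec:ex}

\subsection{Bessel to Whittaker}

Let $G$ be orthogonal, and let $\gamma'$ be a regular orbit of $G'=\Sp_{2m}$ that has a transfer. Then $A$ is Lagrangian. An admissible map is a linearly independent $m$-tuple in $V$ with Gram matrix $\operatorname{diag}(0,\dots,0,d)$, where $d\ne0$ is determined by $\gamma'$. So the first expansion is the classical one. The weights of $V$ are even and those of $V'$ are odd, whence $W_0=0$ and $\Phi$ is scalar-valued. Theorem \ref{thm:main} says that the Whittaker coefficient of $\theta(\phi,f)$ is
\[
\int_{LU(\A)\bs G(\A)}(\omega(g)\phi)(T)\,\ov{P_{\gamma,\ov\psi}(g\cdot f)}\,dg,
\]
where $P_{\gamma,\ov\psi}$ is a Bessel period.

\subsection{An orbit of mixed parity}

Let $(G,G')=(\Sp_6,\mathrm O_8)$, and let $\gamma'$ have partition $[3,2^2,1]$. Then $\gamma$ has partition $[2,1^4]$, and $(L,L')=(\Sp_2,\mathrm O_1)$. An admissible map amounts to a hyperbolic pair in $V$ and a non-zero vector orthogonal to it. These maps form a variety of dimension $15$, fibred in translates of the affine plane $D$ over the $13$-dimensional space $LU\bs G$. All three summands of Lemma \ref{lem:split} occur: they have dimensions $4$, $6$ and $2$, and $\dim W_0=12$.

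\begin{thebibliography}{GRS2}

\bibitem[BP]{BP} R.~Beuzart-Plessis, \emph{Comparison of local relative characters and the Ichino--Ikeda conjecture for unitary groups}, J. Inst. Math. Jussieu \textbf{20} (2021), 1803--1854.

\bibitem[Fu]{Fu} M.~Furusawa, \emph{On the theta lift from $\mathrm{SO}_{2n+1}$ to $\widetilde{\mathrm{Sp}}_n$}, J. Reine Angew. Math. \textbf{466} (1995), 87--110.

\bibitem[GRS1]{GRS1} D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{Periods, poles of $L$-functions and symplectic-orthogonal theta lifts}, J. Reine Angew. Math. \textbf{487} (1997), 85--114.

\bibitem[GRS2]{GRS2} D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{The descent map from automorphic representations of $\mathrm{GL}(n)$ to classical groups}, World Scientific, 2011.

\bibitem[GZ]{GZ} R.~Gomez and C.-B.~Zhu, \emph{Local theta lifting of generalized Whittaker models associated to nilpotent orbits}, Geom. Funct. Anal. \textbf{24} (2014), 796--853.

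\bibitem[HK]{HK} J.~Haan and S.~Kwon, \emph{Bessel periods and theta correspondence for orthogonal groups}, arXiv:2612.11392.

\bibitem[MVW]{MVW} C.~M{\oe}glin, M.-F.~Vign\'eras and J.-L.~Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. \textbf{1291}, Springer, 1987.

\bibitem[Ru]{Ru} W.~Rudin, \emph{Fourier analysis on groups}, Interscience, 1962.

\bibitem[Wa]{Wa} B.~Wang Peng Jun, \emph{Global theta lifting and automorphic periods associated to nilpotent orbits}, arXiv:2311.14234.

\bibitem[We]{We} A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\bibitem[Zh]{Zh} C.-B.~Zhu, \emph{Local theta correspondence and nilpotent invariants}, arXiv:1802.01774.

\end{thebibliography}

\end{document}
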